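\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Symmetric Kernel Collocation on Nonsmooth Domains]{Wrong Limits and Exact Convergence Conditions for Symmetric Kernel Collocation on Nonsmooth Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Symmetric kernel collocation selects the function of least native norm that satisfies a boundary value problem at finitely many nodes. Its convergence theory assumes a smooth solution. We determine what the method does without this assumption, for the Dirichlet Laplacian in two and three dimensions and the Mat\'ern kernel with native space $H^m$. On polygons and polyhedra, with comparable interior and boundary spacing, the method converges to the solution if and only if the solution lies in $H^2$. Otherwise it remains bounded and, on lattice nodes, converges to a different function, which we identify. The associated eigenvalue method misses the first eigenvalue of every nonconvex polygon and can have spurious modes that persist under refinement. On any Lipschitz domain, convergence is equivalent to a growth condition on the computed native norm. The failure is removed by using \emph{fewer} boundary nodes. For interior spacing $h$ and boundary spacing $\ell$, the condition $h^{m-2}\ell^{3/2-m}\to0$ gives convergence on every Lipschitz domain. On a nonconvex polygon with largest angle $\omega$, the exact condition is $h^{m-2}\ell^{1+\pi/\omega-m}\to0$. With a suitable boundary spacing, the eigenvalue method recovers the Dirichlet spectrum of every Lipschitz domain.
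\end{abstract}

\keywords{meshfree methods, symmetric collocation, radial basis functions, corner singularities, eigenvalues, spurious modes}

\maketitle

\section{Introduction}

Meshfree methods are meant for domains that are hard to mesh. Symmetric kernel collocation is the one with the most developed theory. It imposes the equation and the boundary condition at scattered nodes and minimizes a Hilbert space norm subject to these constraints. The same scheme is known as Hermite radial basis function (RBF) collocation \cite{FS,Wendland}, as minimum Sobolev norm interpolation \cite{CGM}, and as the Gaussian process method for PDEs \cite{CHOS}. Venn and Ruuth \cite{VR} turned it into an eigenvalue solver. They showed that the minimal norm stays bounded under refinement exactly when the continuous problem has a solution in the native space, and they locate eigenvalues at the minima of this norm.

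These results, like the more recent ones in \cite{BCHOS,BEH}, require a solution in the native space. Such a solution has continuous second derivatives up to the boundary. This already fails for the torsion function and the ground state of an L-shaped domain. For interpolation, it is known that one can leave the native space and lose only in the rate \cite{NWW06}. The corresponding results for strong-form kernel methods that we know of still need at least $H^2$ regularity; see \cite{SW} and, for a regularized estimator, \cite{PIKS}. Rougher solutions have been treated by changing to weak-form constraints \cite{Baptista}. In practice, corners are handled by adding singular functions \cite{PD} or by choosing nodes adaptively \cite{WWSH}. To our knowledge, it has not been known whether the basic method converges on a nonconvex polygon, or whether its eigenvalues are correct there.

In this paper, we answer both questions for the Dirichlet Laplacian and Mat\'ern kernels. For the usual choice of nodes, both answers are negative. Theorem \ref{thm:polytope} shows that, on a polygon or polyhedron, the method converges if and only if the solution belongs to $H^2$. It therefore fails on every nonconvex polygon for every nontrivial nonnegative load. On lattice nodes, the approximations converge to the $H^2$ least squares solution, which is not the solution. Theorem \ref{thm:eigfail} and Example \ref{ex:L} give the spectral consequences: a missing ground state and spurious minima.

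We then show how to repair the method without changing the kernel or using any knowledge of the singularities. Theorem \ref{thm:lip} gives a computable necessary and sufficient condition for convergence on an arbitrary Lipschitz domain. It also shows that the condition holds once the boundary nodes are thinned out. Theorem \ref{thm:threshold} identifies exactly how much thinning a polygon needs. Theorem \ref{thm:eigcure} shows that the thinned method finds every eigenvalue, and only eigenvalues, on every Lipschitz domain.

The mechanism is a competition between two costs. Resolving a singularity $r^{\alpha}$ down to the boundary spacing $\ell$ costs $\ell^{1+\alpha-m}$ in the $H^m$ norm. A residual of order one that vanishes at the interior nodes costs $h^{2-m}$, and such a residual can cancel the singularity. If $\ell=h$ and $\alpha<1$, solving the wrong equation is cheaper. Wrong limits at re-entrant corners are familiar for methods that are posed in too regular a space, such as least squares finite elements and nodal elements for Maxwell's equations \cite{BG,CD}. Here the constraints are imposed exactly, and the least squares functional appears only in the limit, in the manner of the capacitary term of Cioranescu and Murat \cite{CM}.

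Section \ref{sec:bg} sets up the problems. Section \ref{sec:analysis} treats the Poisson equation and Section \ref{sec:eig} treats eigenvalues. Section \ref{sec:end} summarizes the results and their limitations.

\section{Background}\label{sec:bg}

\subsection{The Discrete Problems}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain with boundary $\Gamma$. We write $\norm{\cdot}$ for the norm of $L^2(\Omega)$, and we give $H^t(\R^d)$ the norm $\norm{(1-\Delta)^{t/2}v}_{L^2(\R^d)}$. Fix a real number $m>2+d/2$. Then $\cH:=H^m(\R^d)\subset C^2(\R^d)$ is the native space of the Mat\'ern kernel of smoothness $m-d/2$.

Given $f\in C_c^\infty(\R^d)$, let $u\in H^1_0(\Omega)$ solve $-\Delta u=f$. For finite sets $X\subset\Omega$ and $Y\subset\Gamma$, the collocation solution $u_h$ solves
\begin{equation}\label{eq:opt}
\text{minimize }\norm{v}_\cH\quad\text{subject to}\quad -\Delta v=f\text{ on }X,\qquad v=0\text{ on }Y.
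\end{equation}
It is orthogonal in $\cH$ to every function that satisfies the homogeneous constraints. The eigenvalue method of \cite{VR} fixes an anchor point $a\in\Omega$ and computes the solution $u_{h,\lambda}$ of
\begin{equation}\label{eq:opteig}
\text{minimize }\norm{v}_\cH\quad\text{subject to}\quad (\Delta+\lambda)v=0\text{ on }X,\qquad v=0\text{ on }Y,\qquad v(a)=1.
\end{equation}
Eigenvalues are estimated by the minima of $\lambda\mapsto\norm{u_{h,\lambda}}_\cH$. With $h$ the interior spacing, we study the scaled norms
\[
\nu_h:=h^{m-2}\norm{u_h}_\cH,\qquad \nu_h(\lambda):=h^{m-2}\norm{u_{h,\lambda}}_\cH .
\]
Both are by-products of solving the collocation system.

\subsection{Assumptions}

We consider a sequence of node sets with parameters $0<h\le\ell\to0$, and we fix $\theta\in(0,1)$.
\begin{enumerate}
\item Distinct points of $X$ are at least $\theta h$ apart, and every point of $\Omega$ is within $h/\theta$ of $X$.
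\item Distinct points of $Y$ are at least $\theta\ell$ apart, and every point of $\Gamma$ is within $\ell/\theta$ of $Y$.
\item The parameter $\lambda$ lies in a fixed compact interval $I$ containing $0$. We write $L=\Delta+\lambda$.
\end{enumerate}
Nothing is assumed about the distance from $X$ to $Y$. We call the nodes \emph{balanced} if $\ell=h$, and we speak of \emph{lattice nodes} if $X=h\Z^d\cap\Omega$. All estimates are meant for small $\ell$. The constants $c,C>0$ do not depend on $h$, $\ell$, or $\lambda\in I$.

A \emph{polytope} is a Lipschitz polygon or polyhedron. It is \emph{re-entrant} if it has a corner ($d=2$) or an edge ($d=3$) with interior angle greater than $\pi$. We put $V:=H^2(\Omega)\cap H^1_0(\Omega)$ and
\begin{equation}\label{eq:s}
s:=\begin{cases}1+\pi/\omega&\text{if $\Omega$ is a re-entrant polygon with largest angle $\omega$,}\\ 3/2&\text{otherwise,}\end{cases}
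\qquad \kappa:=h^{m-2}\ell^{s-m}.
\end{equation}
In all cases $3/2\le s<2$.

\subsection{Sampling Inequalities and Regularity}

We use Stein's extension operator, which is bounded on $H^t$ for all $t\ge0$ simultaneously, and the usual interpolation inequalities. Let $t>d/2$. If $Z\subset\overline\Omega$ is $\theta\delta$-separated and $\delta\le 1$, then extension and the Sobolev inequality on disjoint balls give
\begin{equation}\label{eq:PP}
\delta^{d/2}\norm{w|_Z}_2\le C\big(\norm{w}+\delta^t\norm{w}_{H^t(\Omega)}\big).
\end{equation}
For a vector $g\in\R^X$ we write $|g|_h:=h^{d/2}\norm{g}_2$.

The scattered zeros inequality \cite{NWW05,ALT} states that $\norm{w}\le Ch^t\norm{w}_{H^t(\Omega)}$ if $w=0$ on $X$. In particular,
\begin{equation}\label{eq:res}
\norm{Lv+f}\le Ch^{m-2}\big(\norm{v}_\cH+\norm{f}_{H^{m-2}}\big)\qquad\text{if }Lv+f=0\text{ on }X.
\end{equation}
If $\Omega$ is a polytope, we divide $\Gamma$ into finitely many segments or triangles $F$ that meet face to face. The set $Y\cap F$ has fill distance at most $C\ell$ in $F$. The same inequality on $F$, the trace theorem, and interpolation give
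\begin{equation}\label{eq:face}
\norm{v}_{H^j(F)}\le C\ell^{m-1/2-j}\norm{v}_\cH,\qquad j=0,1,2,\qquad\text{if }v=0\text{ on }Y.
\end{equation}

The next lemma is known \cite{Grisvard,Savare}. Recall that $w\in L^2(\R^d)$ belongs to the Besov space $B^s_{2,\infty}$ if $\int_{|\xi|>R}|\hat w|^2\le CR^{-2s}$ for all $R\ge1$.

\begin{lemma}\label{lem:reg}
Let $u\in H^1_0(\Omega)$ and $\Delta u\in L^2(\Omega)$. Then $u$ has a compactly supported extension $\tilde u\in B^s_{2,\infty}$. If $s=3/2$, the extension by zero has this property.
\end{lemma}

\begin{proof}
Extend $u$ by zero and let $w=\chi u$, where $\chi$ is a smooth cutoff supported in a boundary chart. Then $g:=-\Delta w\in L^2(\Omega)$. For small $\tau$ in an open cone of inward directions, $w_\tau:=w(\cdot-\tau)$ lies in $H^1_0(\Omega)$. Hence
\[
\norm{\nabla(w-w_\tau)}^2=2\int_\Omega g\,(w-w_\tau)\le C|\tau|.
\]
The cone contains a basis, so $w\in B^{3/2}_{2,\infty}$. Interior regularity covers the rest of $\Omega$.

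On a polygon, $u$ differs from an $H^2$ function by a combination of the functions $r^{\pi/\omega_j}\sin(\pi\varphi/\omega_j)$, cut off near the re-entrant corners \cite[Section 4.4]{Grisvard}. Extend each angular factor smoothly to the circle. The resulting functions have Fourier transforms of size $O(|\xi|^{-2-\pi/\omega_j})$, so they belong to $B^{1+\pi/\omega}_{2,\infty}$.
\end{proof}

\section{Analysis}\label{sec:analysis}

\subsection{Two Ways to Satisfy the Constraints}

We bound the minimal norm with two comparison functions, one for each of the competing costs. The first ignores the equation between the nodes.

\begin{lemma}\label{lem:bump}
There is a linear map $b:\R^X\to\cH$ such that $Lb(g)=g$ on $X$, $b(g)=0$ on $Y\cup\{a\}$, and
\[
\norm{b(g)}_{H^t(\R^d)}\le Ch^{2-t}|g|_h,\qquad 0\le t\le m.
\]
The function $b(g)$ is supported within distance $h$ of the nodes at which $g\neq0$.
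\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(B(0,\theta/4))$ equal $1$ near $0$. For $x\in X$, the ball $B(x,\theta h/4)$ contains at most one point $y$ of $Y\cup\{a\}$. If it contains none, put $y=x$. The function
\[
z\mapsto\zeta\big((z-x)/h\big)\big(|z-x|^2-|y-x|^2\big)
\]
vanishes on $Y\cup\{a\}$, and $L$ applied to it has the value $2d-\lambda|y-x|^2\ge d$ at $x$. Divide by this value to obtain $b_x$, and put $b(g)=\sum_x g_xb_x$. The supports are disjoint and $|\partial^\beta b_x|\le C_\beta h^{2-|\beta|}$. This proves the bound for integer $t$, and interpolation gives the rest.
\end{proof}

The second comparison function solves the equation exactly. Its first step adapts Vitushkin's localization of singularities from rational approximation \cite{Gamelin}.

\begin{lemma}\label{lem:exact}
Fix $\lambda\ge0$ and let $u\in H^1_0(\Omega)$ satisfy $Lu=-f$. There is $v\in\cH$ such that $Lv=-f$ throughout $\Omega$, $v=0$ on $Y$, and
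\[
\norm{u-v}_{H^1(\Omega)}\le C\ell^{s-1},\qquad \norm{v}_{H^t(\R^d)}\le C\ell^{s-t}\quad(2\le t\le m).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: moving the sources outward.} Let $G$ be a real radial fundamental solution of $L$, and take $\tilde u$ from Lemma \ref{lem:reg}. The distribution $\mu:=L\tilde u+f\in B^{s-2}_{2,\infty}$ has compact support and vanishes in $\Omega$, and $\tilde u=G*\mu-G*f$. Since $\Omega$ is Lipschitz, there are a finite smooth partition of unity $\{\chi_i\}$ near $\supp\mu$ and open truncated cones $K_i$ such that
\[
(\supp\chi_i\setminus\Omega)+K_i\subset\R^d\setminus\Omega .
\]
Choose $\rho_i\in C_c^\infty(K_i)$ with integral one and vanishing first moments, and put $\rho_{i,\ell}=\ell^{-d}\rho_i(\cdot/\ell)$. By elliptic regularity, $u_i:=G*(\chi_i\mu)$ lies locally in $B^s_{2,\infty}$. Let $\eta\in C_c^\infty(\R^d)$ equal $1$ near $\overline\Omega\cup\supp\tilde u$, and define
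\[
v_1:=\eta\Big(\sum_i\rho_{i,\ell}*u_i-G*f\Big).
\]
Each $\rho_{i,\ell}*(\chi_i\mu)$ vanishes in $\Omega$, so $Lv_1=-f$ there. We have $\tilde u-v_1=\eta\sum_i(u_i-\rho_{i,\ell}*u_i)$ and $|1-\hat\rho_i(\xi)|\le C\min\{1,|\xi|^2\}$. Since $s<2$, summation over dyadic frequency shells gives
\begin{equation}\label{eq:v1}
\norm{\tilde u-v_1}_{H^t(\R^d)}\le C\ell^{s-t}\quad(0\le t<s),\qquad \norm{v_1}_{H^t(\R^d)}\le C\ell^{s-t}\quad(t>s).
\end{equation}

\emph{Step 2: the boundary values.} We claim that
\begin{equation}\label{eq:bv}
\ell^{d/2}\norm{v_1|_Y}_2\le C\ell^s .
\end{equation}
If $s>3/2$, then $d=2$, and we apply \eqref{eq:PP} to $v_1-u$ with $1<t<s$. If $s=3/2$, then $\tilde u=0$ outside $\Omega$. Each of the disjoint balls $B_y=B(y,\theta\ell/2)$ contains a ball $B_y'$ of comparable radius that lies outside $\Omega$. The Sobolev and Bramble--Hilbert inequalities give
\[
\ell^d|v_1(y)|^2\le C\big(\norm{v_1-\tilde u}_{L^2(B'_y)}^2+\ell^4\norm{D^2v_1}^2_{L^2(B_y)}\big).
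\]
Summing over $y$ and using \eqref{eq:v1} proves \eqref{eq:bv}.

\emph{Step 3: correction by multipoles.} Let $0<\delta<\theta/2$. For each $y\in Y$, the exterior cone condition provides a unit vector $e_y$ such that $y^*:=y+\delta\ell e_y$ has distance at least $c\delta\ell$ from $\Omega$. Let $p_y$ be the multiple of $\eta(z)\,(e_y\cdot\nabla)^3G(z-y^*)$ with $p_y(y)=1$, cut off smoothly inside $B(y^*,c\delta\ell/2)$. Then $Lp_y=0$ in $\Omega$.

The third radial derivative of $G$ is comparable to $r^{-d-1}$ in absolute value for small $r$. Also, $|\partial^\beta G(z)|\le C_\beta|z|^{2-d-|\beta|}$ on bounded sets for $|\beta|\ge1$. Hence
\[
|p_y(y')|\le C\big(\delta\ell/|y-y'|\big)^{d+1}\qquad(y'\in Y,\ y'\ne y),
\]
with $C$ independent of $\delta$. Fix $\delta$ so small that the matrix $(p_y(y'))$ is within $1/2$ of the identity in norm. This is possible by Schur's test. There are then coefficients $\gamma_y$ with $\norm{\gamma}_2\le2\norm{v_1|_Y}_2$ such that $p:=\sum_y\gamma_yp_y$ equals $v_1$ on $Y$. Since
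\[
|\partial^\beta p_y(z)|\le C_\beta\ell^{-|\beta|}(1+|z-y|/\ell)^{-d-1},
\]
the Cauchy--Schwarz inequality, interpolation, and \eqref{eq:bv} give $\norm{p}_{H^t(\R^d)}\le C\ell^{d/2-t}\norm{\gamma}_2\le C\ell^{s-t}$ for $0\le t\le m$. Take $v=v_1-p$.
\end{proof}

\subsection{Convergence on Lipschitz Domains}

High-order sampling inequalities such as \eqref{eq:face} need a piecewise smooth boundary. The following substitute does not.

\begin{lemma}\label{lem:stab}
Let $e\in\cH$ vanish on $Y$. For every $\delta>0$,
\begin{equation}\label{eq:trace}
\norm{e}_{H^{1/2}(\Gamma)}+\ell^{-1/2}\norm{e}_{L^2(\Gamma)}\le\delta\norm{e}_{H^1(\Omega)}+C_\delta\,\ell^{m-1}\norm{e}_\cH .
\end{equation}
Consequently,
\begin{equation}\label{eq:stab}
\norm{e}_{H^1(\Omega)}\le C\big(\norm{\Delta e}+\ell^{m-1}\norm{e}_\cH\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be the set of points of $\Omega$ within $\ell$ of $\Gamma$, and put $R=\ell^{-1}\norm{e}_{L^2(S)}+\norm{\nabla e}_{L^2(S)}$. Apply the trace theorem and the inequality $\norm{w}_{L^2(\Gamma)}^2\le C\norm{w}\norm{w}_{H^1(\Omega)}$ to $w=(1-\dist(\cdot,\Gamma)/\ell)_+\,e$. This bounds the left side of \eqref{eq:trace} by $CR$.

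Let $\tilde e$ be the Stein extension of $e|_\Omega$. The balls $B=B(y,2\ell/\theta)$, $y\in Y$, cover $S$ with bounded overlap. Since $\tilde e(y)=0$ and $d\le3$,
\[
\norm{\tilde e}_{L^2(B)}\le C\big(\ell\norm{\nabla\tilde e}_{L^2(B)}+\ell^2\norm{D^2\tilde e}_{L^2(B)}\big).
\]
These balls lie in a strip of width $C\ell$ around $\Gamma$. By the trace inequality on translates of the Lipschitz graphs, the integral of $|\nabla\tilde e|^2$ over this strip is at most $C\ell\norm{\tilde e}_{H^1}\norm{\tilde e}_{H^2}$. Therefore
\[
R\le C\big(\norm{e}_{H^1(\Omega)}\,\ell\norm{e}_{H^2(\Omega)}\big)^{1/2}+C\ell\norm{e}_{H^2(\Omega)} .
\]
Interpolation gives $\ell\norm{e}_{H^2(\Omega)}\le C\norm{e}_{H^1(\Omega)}^{1-\vartheta}(\ell^{m-1}\norm{e}_\cH)^{\vartheta}$ with $\vartheta=1/(m-1)$, and Young's inequality yields \eqref{eq:trace}. For \eqref{eq:stab}, insert \eqref{eq:trace} with a small $\delta$ into $\norm{e}_{H^1(\Omega)}\le C(\norm{\Delta e}+\norm{e}_{H^{1/2}(\Gamma)})$.
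\end{proof}

\begin{theorem}\label{thm:lip}
On every bounded Lipschitz domain,
\begin{equation}\label{eq:main}
\nu_h\le C\min\{1,\kappa\},\qquad \norm{u-u_h}_{H^1(\Omega)}\le C\big(\nu_h+\ell^{s-1}\big).
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $\nu_h\to0$;
\item[(ii)] $u_h\to u$ in $H^1(\Omega)$;
\item[(iii)] $u_h\to u$ in the sense of distributions on $\Omega$.
\end{enumerate}
In particular, the method converges whenever $h^{m-2}\ell^{3/2-m}\to0$.
\end{theorem}

\begin{proof}
Take $\lambda=0$. Both $b(-f)$ and the function $v$ of Lemma \ref{lem:exact} are feasible for \eqref{eq:opt}, which gives the first bound. The residual $r_h:=\Delta u_h+f$ satisfies $\norm{r_h}\le C(\nu_h+h^{m-2})$ by \eqref{eq:res}. The function $e=u_h-v$ vanishes on $Y$, satisfies $\Delta e=r_h$ in $\Omega$, and has $\norm{e}_\cH\le C\ell^{s-m}$. Since $h^{m-2}\le\ell^{s-1}$, the second bound follows from \eqref{eq:stab}. Thus (i) implies (ii), and (ii) clearly implies (iii).

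Assume (iii). Put $U_h=h^{m-2}u_h$, which is bounded in $\cH$, and $w_h=u_h-u$. We first show that $U_h$ has no energy in the interior, and then that it has none near the boundary.

The functions $w_h$ are bounded in $H^1(\Omega)$ and $\Delta w_h=r_h$ is bounded in $L^2(\Omega)$. Hence $w_h$ is bounded in $H^2_{\rm loc}(\Omega)$ and tends to zero in $H^1_{\rm loc}(\Omega)$. For every $\chi\in C_c^\infty(\Omega)$, the sequence $\chi U_h$ is bounded in $\cH$ and tends to zero in $L^2$. It therefore tends to zero weakly in $\cH$ and strongly in $H^{m-1}$. Put
\[
g_h:=2\nabla(\chi^2)\cdot\nabla w_h+w_h\,\Delta(\chi^2).
\]
Since $u$ is smooth inside $\Omega$, we obtain $\norm{g_h}+h^{m-2}\norm{g_h}_{H^{m-2}}\to0$. By \eqref{eq:PP}, $|g_h|_h\to0$.

Now $\Delta(\chi^2w_h)=\chi^2r_h+g_h$, and $r_h=0$ on $X$. So $\chi^2w_h-b(g_h)$ satisfies the homogeneous constraints and is orthogonal to $u_h$. It follows that
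\begin{equation}\label{eq:loc}
\ip{U_h}{\chi^2U_h}_\cH=h^{m-2}\ip{U_h}{\chi^2u+b(g_h)}_\cH\to0 .
\end{equation}
The adjoint in $\cH$ of multiplication by $\chi$ is $(1-\Delta)^{-m}\chi(1-\Delta)^m$. It differs from $\chi$ by a pseudodifferential operator of order $-1$ whose symbol decays rapidly in space, and such an operator is compact. Hence
\begin{equation}\label{eq:comm}
\ip{U_h}{\chi V_h}_\cH-\ip{\chi U_h}{V_h}_\cH\to0\qquad\text{whenever }V_h\rightharpoonup0\text{ in }\cH .
\end{equation}
Taking $V_h=\chi U_h$ and using \eqref{eq:loc}, we find that $\norm{\chi U_h}_\cH\to0$.

Finally, $\norm{u_h}_\cH^2=\ip{u_h}{b(-f)}_\cH$ by orthogonality. Given $\delta>0$, write $-f|_X=g'+g''$, where $g''$ is the part on the nodes within $\delta$ of $\Gamma$. Then $|g''|_h^2\le C(\delta+h)$. By Lemma \ref{lem:bump}, $V_h:=h^{m-2}b(g')$ is bounded in $\cH$ and tends to zero in $L^2$, so $V_h\rightharpoonup0$. Also $V_h=\chi V_h$ for a fixed $\chi\in C_c^\infty(\Omega)$. By \eqref{eq:comm}, $\ip{U_h}{V_h}_\cH\to0$. Thus
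\[
\limsup\nu_h^2\le C\limsup|g''|_h\le C\delta^{1/2}.
\]
Letting $\delta\to0$ proves (i). The last assertion holds because $s\ge3/2$.
\end{proof}

\subsection{Convergence-Divergence Result for Polytopes}

On a polytope, vanishing on $Y$ is enough to recover the classical $H^2$ estimate of \cite[Section 4.3]{Grisvard}, up to a term that we control.

\begin{lemma}\label{lem:H2}
Let $\Omega$ be a polytope and let $v\in\cH$ vanish on $Y$. Then
\[
\norm{v}_{H^2(\Omega)}\le C\big(\norm{\Delta v}+\ell^{m-2}\norm{v}_\cH\big).
\]
\end{lemma}

\begin{proof}
Put $B=\ell^{m-2}\norm{v}_\cH$, so that $\norm{v}_{H^j(F)}\le C\ell^{3/2-j}B$ by \eqref{eq:face}. Let $n$ be the outer normal, $\nabla_F$ the tangential gradient, and $n_F$ the outer conormal on $\partial F$. Integration by parts in $\Omega$ and then on each $F$ gives
\begin{align*}
\norm{D^2v}^2-\norm{\Delta v}^2&=\sum_F\int_F\big(\nabla_Fv\cdot\nabla_F\partial_nv-\partial_nv\,\Delta_Fv\big)\\
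&=\sum_F\Big(2\int_F\nabla_Fv\cdot\nabla_F\partial_nv-\int_{\partial F}\partial_nv\,\partial_{n_F}v\Big).
\end{align*}
Each side of a triangle $F$ (each endpoint, if $d=2$) is shared by exactly two pieces. If they are coplanar, their contributions cancel. If not, their two tangential gradients control the whole of $\nabla v$ on the common side. Since
\[
\norm{\nabla_Fv}^2_{L^2(\partial F)}\le C\norm{v}_{H^1(F)}\norm{v}_{H^2(F)}\le CB^2,
\]
the integrals over $\partial F$ contribute at most $CB^2$. With $\vartheta=1/(m-2)$, the trace and interpolation inequalities give
\[
\norm{D^2v}_{L^2(\Gamma)}^2\le C\norm{v}_{H^2(\Omega)}\norm{v}_{H^3(\Omega)}\le C\ell^{-1}\norm{v}_{H^2(\Omega)}^{2-\vartheta}B^{\vartheta}.
\]
The integrals over $F$ therefore contribute at most $CB^{1+\vartheta/2}\norm{v}_{H^2(\Omega)}^{1-\vartheta/2}$. We conclude with Young's inequality and the bound $\norm{v}_{H^2(\Omega)}\le C(\norm{D^2v}+\norm{v}_{L^2(\Gamma)})$.
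\end{proof}

We also recall why positive solutions are singular.

\begin{lemma}\label{lem:sing}
Let $\Omega$ be a re-entrant polytope and let $w\in H^1_0(\Omega)$ be positive and superharmonic. Then $w\notin H^2(\Omega)$.
\end{lemma}

\begin{proof}
Use polar or cylindrical coordinates at a re-entrant corner, or at an interior point of a re-entrant edge. Let $\pi/\alpha$ be the angle, so that $\alpha<1$. In a small ball, $w$ dominates its harmonic replacement. The boundary Harnack principle \cite{Kenig} then gives $w\ge cr^\alpha\sin(\alpha\varphi)$ in a smaller ball.

Let $Q$ be a sector of radius $t$ at the corner, or a piece of the wedge of radius and length $t$. No nonzero affine function vanishes on both sides of $Q$. If $w\in V$, scaling therefore gives $\norm{w}_{L^2(Q)}\le Ct^2\norm{D^2w}_{L^2(Q)}$. Summing the squares over about $t^{2-d}$ disjoint pieces yields $t^{2+2\alpha}\le Ct^4$, which is false for small $t$.
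\end{proof}

The next proposition computes the cost of a residual. For lattice nodes, the exact constant involves the convergent sum
\[
A:=\sum_{k\in\Z^d\setminus\{0\}}|2\pi k|^{4-2m}.
\]

\begin{proposition}\label{prop:gamma}
Let $\lambda_h\to\lambda$ in $I$ and put $L_h=\Delta+\lambda_h$.
\begin{enumerate}
\item[(a)] Let $v\in V$, $r=Lv+f$, and $\varepsilon>0$. There are $v_h\in\cH$ such that $L_hv_h+f=0$ on $X$, $v_h=v$ on $Y\cup\{a\}$, and
\[
\limsup h^{m-2}\norm{v_h}_\cH\le C\norm{r}+\varepsilon .
\]
For lattice nodes, we may take $C=A^{-1/2}$.
\item[(b)] For lattice nodes, let $v_h\in\cH$ be such that $r_h:=L_hv_h+f$ vanishes on $X$ and converges weakly to $r$ in $L^2(\Omega)$. Then $\norm{r}\le A^{1/2}\liminf h^{m-2}\norm{v_h}_\cH$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi\in C_c^\infty(\Omega)$, $t\in\R$, and $\sum_{k\ne0}|c_k|^2|k|^{2t}<\infty$. We will use the limit
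\begin{equation}\label{eq:osc}
h^{2t}\Big\lVert\psi\sum_{k\ne0}c_ke^{2\pi ik\cdot x/h}\Big\rVert_{H^t(\R^d)}^2\to\norm{\psi}^2\sum_{k\ne0}|c_k|^2|2\pi k|^{2t}.
\end{equation}
For finite sums, this follows from the rapid decay of $\hat\psi$. In general, the Cauchy--Schwarz inequality bounds the squared Fourier transform by $C\sum_k|c_k|^2|\hat\psi(\xi-2\pi k/h)|$. So the left side of \eqref{eq:osc} is at most $C\sum|c_k|^2|k|^{2t}$, uniformly in $h$, and we may truncate the sum.

(a) Extend $v$ to a function in $H^2(\R^d)$, and let $Pv$ be its Fourier truncation to $|\xi|\le1/h$. By dominated convergence,
\[
h^{-2}\norm{v-Pv}_{L^2}+\norm{v-Pv}_{H^2}+h^{m-2}\norm{Pv}_\cH\to0 .
\]
By \eqref{eq:PP} with $t=2$, the errors $\epsilon_y=(v-Pv)(y)$, $y\in Y\cup\{a\}$, satisfy $h^{d/2}\norm{\epsilon}_2=o(h^2)$. With $\zeta$ as in Lemma \ref{lem:bump}, put
\[
v_h':=Pv+\sum_y\epsilon_y\,\zeta\big((\cdot-y)/h\big).
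\]
The sum has $H^t$ norm $o(h^{2-t})$ for $0\le t\le m$. Thus $v'_h=v$ on $Y\cup\{a\}$, $v_h'\to v$ in $H^2$, and $h^{m-2}\norm{v_h'}_\cH\to0$. For any $\psi\in C_c^\infty(\Omega)$, inequality \eqref{eq:PP} with $t=m-2$ now gives
\begin{equation}\label{eq:nodal}
\limsup|L_hv_h'+f-\psi|_h\le C\norm{r-\psi}.
\end{equation}
For general nodes, take $\psi=0$ and $v_h=v_h'-b(L_hv_h'+f)$, where $b$ is the map of Lemma \ref{lem:bump} for $L_h$.

For lattice nodes, take $\psi\in C_c^\infty(\Omega\setminus\{a\})$ and define
\[
W(x):=A^{-1}\sum_{k\ne0}|2\pi k|^{2-2m}e^{2\pi ik\cdot x},\qquad w_h(x):=h^2\psi(x)W(x/h).
\]
Then $W\in C^2$ and $\Delta W=-1$ on $\Z^d$, so $L_hw_h=-\psi+O(h)$ on $X$. By \eqref{eq:osc}, $h^{m-2}\norm{w_h}_\cH\to A^{-1/2}\norm{\psi}$. Put
\[
v_h:=v_h'+w_h-b\big(L_h(v_h'+w_h)+f\big).
\]
By \eqref{eq:nodal}, $\limsup h^{m-2}\norm{v_h}_\cH\le A^{-1/2}\norm{\psi}+C\norm{r-\psi}$. It remains to choose $\psi$ close to $r$.

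(b) We may assume that $h^{m-2}\norm{v_h}_\cH$ is bounded. Let $\psi\in C_c^\infty(\Omega)$, and let $F_h$ be the distribution $\psi\sum_{k\ne0}e^{2\pi ik\cdot x/h}$. By Poisson summation,
\[
0=h^d\sum_{x\in X}\psi(x)r_h(x)=\int_\Omega\psi r_h+\ip{F_h}{r_h}.
\]
Writing $r_h=-(1-\Delta)v_h+(1+\lambda_h)v_h+f$, we obtain
\[
\Big|\int_\Omega\psi r_h\Big|\le\norm{F_h}_{H^{2-m}}\norm{v_h}_\cH+C\norm{F_h}_{H^{-m}}\big(\norm{v_h}_\cH+1\big).
\]
By \eqref{eq:osc}, $\norm{F_h}_{H^{2-m}}=h^{m-2}(A^{1/2}\norm{\psi}+o(1))$ and $\norm{F_h}_{H^{-m}}=O(h^m)$. Pass to the limit and take the supremum over $\norm{\psi}=1$.
\end{proof}

\begin{theorem}\label{thm:polytope}
Let $\Omega$ be a polytope and let the nodes be balanced.
\begin{enumerate}
\item[(a)] The sequence $u_h$ is bounded in $H^2(\Omega)$. It converges to $u$, in the equivalent senses of Theorem \ref{thm:lip}, if and only if $u\in H^2(\Omega)$.
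\item[(b)] If $\Omega$ is re-entrant and $0\le f\not\equiv0$ in $\Omega$, then $\liminf\norm{u-u_h}>0$.
\item[(c)] For lattice nodes, $u_h$ converges in $H^1(\Omega)$ and uniformly on $\overline\Omega$ to the unique minimizer $u_*$ of $\norm{\Delta v+f}$ over $v\in V$. Moreover, $\nu_h^2\to A^{-1}\norm{\Delta u_*+f}^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:lip} and \eqref{eq:res}, $\nu_h$ and $\norm{\Delta u_h}$ are bounded. Lemma \ref{lem:H2} then bounds $u_h$ in $H^2(\Omega)$, and \eqref{eq:face} shows that every weak limit point lies in $V$. So if $u\notin H^2(\Omega)$, no subsequence converges to $u$. If $u\in H^2(\Omega)$, Proposition \ref{prop:gamma}(a) with $v=u$ gives $\nu_h\to0$, and Theorem \ref{thm:lip} applies. This proves (a). Part (b) now follows from Lemma \ref{lem:sing}.

For (c), let a subsequence converge weakly in $H^2(\Omega)$ to $w\in V$. Along it, Proposition \ref{prop:gamma} gives
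\begin{equation}\label{eq:chain}
\norm{\Delta w+f}^2\le A\liminf\nu_h^2\le A\limsup\nu_h^2\le\inf_{v\in V}\norm{\Delta v+f}^2 .
\end{equation}
Thus $w$ is a minimizer. It is unique because $\Delta$ is injective on $V$. The whole sequence therefore converges weakly in $H^2(\Omega)$, which embeds compactly in $H^1(\Omega)$ and in $C(\overline\Omega)$.
\end{proof}

\subsection{The Exact Threshold on Polygons}

Let $\Omega$ be a re-entrant polygon. Place its largest angle $\omega$ at the origin, and put $\alpha=\pi/\omega\in(1/2,1)$. We use the dual singular function \cite{Grisvard}
\[
\Psi=\Psi_1+\Psi_0,\qquad \Psi_1=\eta(r)\,r^{-\alpha}\sin(\alpha\varphi).
\]
Here $\eta\ge0$ is a smooth cutoff with small support that equals $1$ near $0$, and $\Psi_0\in H^1_0(\Omega)$ solves $\Delta\Psi_0=-\Delta\Psi_1$. The function $\Psi$ is harmonic, unbounded, and square integrable. Since $\Psi\ge\Psi_0$ and $\Psi_0$ vanishes continuously on $\Gamma$, the maximum principle gives $\Psi>0$.

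\begin{theorem}\label{thm:threshold}
Let $\Omega$ be a re-entrant polygon, so that $\kappa=h^{m-2}\ell^{1+\alpha-m}$. For every $f$,
\[
\norm{u-u_h}_{H^1(\Omega)}\le C(\kappa+\ell^\alpha).
\]
If $\int_\Omega f\Psi\neq0$, in particular if $0\le f\not\equiv0$ in $\Omega$, then
\[
c\min\{1,\kappa\}\le\nu_h\le C\min\{1,\kappa\},
\]
and $u_h\to u$ if and only if $\kappa\to0$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:lip}, only the lower bound for $\nu_h$ remains to be proved. Let $v\in\cH$ vanish on $Y$, and put $w=v-v(0)$. Apply Green's formula to $\Psi_1$ outside a disc of radius $\rho$ about the corner. The terms on the arc are $O(\rho^{1-\alpha})$, because $w(0)=0$. Letting $\rho\to0$ and adding Green's formula for $\Psi_0$, we obtain
\[
\int_\Omega\Psi\,\Delta v=-\int_\Gamma w\,\partial_n\Psi_1-\ip{\partial_n\Psi_0}{w}_{H^{-1/2}(\Gamma),H^{1/2}(\Gamma)} .
\]
By \eqref{eq:face} and the one-dimensional Sobolev inequality, on each side we have $|v|\le C\ell^{m-1}\norm{v}_\cH$ and $|\nabla_Fv|\le C\ell^{m-2}\norm{v}_\cH$. On the two sides at the corner, it follows that
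\[
|w|\le C\ell^{m-2}\min\{r,\ell\}\norm{v}_\cH,\qquad |\partial_n\Psi_1|\le Cr^{-1-\alpha}.
\]
The first boundary term is therefore at most $C\ell^{m-1-\alpha}\norm{v}_\cH$. The second is at most $C\norm{w}_{H^1(\Gamma)}\le C\ell^{m-3/2}\norm{v}_\cH$, which is smaller because $\alpha>1/2$. Taking $v=u_h$ and using \eqref{eq:res}, we find
\[
\Big|\int_\Omega f\Psi\Big|\le\norm{\Psi}\,\norm{\Delta u_h+f}+\Big|\int_\Omega\Psi\,\Delta u_h\Big|\le C\big(\nu_h+h^{m-2}+\nu_h/\kappa\big).
\]
The left side is a positive constant, so $\nu_h\ge c\min\{1,\kappa\}$.
\end{proof}

\subsection{Discussion of Theorems \ref{thm:lip}, \ref{thm:polytope}, and \ref{thm:threshold}}

For a polygon with one re-entrant corner, $\Delta V$ is the orthogonal complement of $\Psi$ in $L^2(\Omega)$ \cite[Section 4.4]{Grisvard}. The limit in Theorem \ref{thm:polytope}(c) then solves
\[
-\Delta u_*=f-\frac{\int_\Omega f\Psi}{\int_\Omega\Psi^2}\,\Psi .
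\]
If $0\le f\not\equiv0$, then $u_*<u$ at every point of $\Omega$, so the error is not confined to the corner. The limit does not depend on $m$ or on the placement of the boundary nodes. Agreement between successive refinements, or between different values of $m$, thus gives no warning. The quantity $\nu_h$ does, by Theorem \ref{thm:lip}.

Suppose next that $\ell=h^\gamma$ with $0<\gamma\le1$. On a re-entrant polygon, the method converges for all $f$ exactly when
\[
\gamma<\frac{m-2}{m-1-\alpha}.
\]
It converges on all Lipschitz domains when $\gamma<(m-2)/(m-3/2)$. This exponent cannot be increased, since $\alpha$ can be arbitrarily close to $1/2$. The choice $\gamma=(m-2)/(m-1)$ is admissible for every domain. It gives an $H^1$ error of order $\ell^{s-1}$, which on a polygon is $h^{\alpha(m-2)/(m-1)}$. For an L-shaped domain and the Mat\'ern kernel of smoothness $7/2$, we have $m=9/2$ and $\alpha=2/3$, and the threshold is $\gamma=15/17$.

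The precise form of the norm of $\cH$ is used in only two places. One is the implication (iii)$\Rightarrow$(i) of Theorem \ref{thm:lip}, on which the ``only if'' in Theorem \ref{thm:threshold} rests. The other is the analysis of lattice nodes. Everything else in this paper holds for any equivalent Hilbert norm, and hence for sufficiently smooth Wendland kernels.

\section{Eigenvalue Problems}\label{sec:eig}

Let $\sigma=\{\lambda_1<\lambda_2\le\cdots\}$ be the Dirichlet spectrum of $-\Delta$. Let $\sigma_2\subset\sigma$ consist of the eigenvalues that have an eigenfunction in $H^2(\Omega)$. We assume that each $\lambda\in\sigma$ has an eigenfunction that is nonzero at $a$, and that it can be taken in $H^2(\Omega)$ if $\lambda\in\sigma_2$. Nodal sets have measure zero, so this holds for almost every $a$.

\subsection{Missing and Spurious Eigenvalues}

Define
\[
E(\lambda):=\inf\big\{\norm{(\Delta+\lambda)v}^2:\ v\in V,\ v(a)=1\big\}.
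\]

\begin{theorem}\label{thm:eigfail}
Let $\Omega$ be a polytope and let the nodes be balanced.
\begin{enumerate}
\item[(a)] If $\lambda\in\sigma_2$, then $\nu_h(\lambda)\to0$. On each compact subset of $I\setminus\sigma_2$, we have $c\le\nu_h(\lambda)\le C$.
\item[(b)] For lattice nodes, $\nu_h(\lambda)^2\to E(\lambda)/A$ uniformly on $I$.
\item[(c)] If $\Omega$ is re-entrant, then $\lambda_1\notin\sigma_2$. Moreover, for each $\lambda\le\lambda_1$ we have $E(\lambda+t)<E(\lambda)$ for all sufficiently small $t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\lambda_h\to\lambda$, possibly along a subsequence of the node sets. Proposition \ref{prop:gamma}(a) with $f=0$ gives $\limsup\nu_h(\lambda_h)^2\le CE(\lambda)$, with $C=1/A$ for lattice nodes. If $\lambda\in\sigma_2$, then $E(\lambda)=0$, so $\nu_h(\lambda_h)\to0$.

Now let $\lambda\notin\sigma_2$ and put $v_h=u_{h,\lambda_h}$. By \eqref{eq:res}, $\norm{L_hv_h}\le C\nu_h(\lambda_h)\le C$. Lemma \ref{lem:H2} gives $\norm{v_h}_{H^2(\Omega)}\le C(1+\norm{v_h})$. If $\norm{v_h}$ were unbounded, a subsequence of $v_h/\norm{v_h}$ would converge to an eigenfunction in $V$ with eigenvalue $\lambda$, which is excluded. So a subsequence of $v_h$ converges weakly in $H^2(\Omega)$, and uniformly, to some $v\in V$ with $v(a)=1$. Along it,
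\[
0<\norm{Lv}\le C\liminf\nu_h(\lambda_h).
\]
This proves (a) by compactness. For lattice nodes, Proposition \ref{prop:gamma}(b) gives $C=A^{1/2}$ here. As in \eqref{eq:chain}, it follows that $v$ attains $E(\lambda)$ and that $\nu_h(\lambda_h)^2\to E(\lambda)/A$. Convergence along all convergent sequences $\lambda_h$ implies that $E$ is continuous and that the convergence is uniform. This proves (b).

For (c), the ground state is positive and superharmonic, so it is not in $H^2(\Omega)$ by Lemma \ref{lem:sing}. Let $\lambda\le\lambda_1$. The argument just given, applied to lattice nodes, shows that some $v\in V$ attains $E(\lambda)$. It is not a ground state, so $\norm{\nabla v}^2>\lambda\norm{v}^2$. Hence
\[
E(\lambda+t)\le\norm{Lv+tv}^2=E(\lambda)-2t\big(\norm{\nabla v}^2-\lambda\norm{v}^2\big)+t^2\norm{v}^2<E(\lambda)
\]
for small $t>0$.
\end{proof}

On a re-entrant polytope, $\norm{u_{h,\lambda}}_\cH$ therefore grows at the same rate $h^{2-m}$ at $\lambda_1$ as it does off the spectrum. For lattice nodes, $\lambda_1$ is not even a local minimum of the limiting profile. This does not contradict the results proved in \cite{VR}, which concern classical eigenfunctions. It shows that their smoothness hypotheses cannot be dropped. The next example shows that the method can also report a value that is not an eigenvalue.

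\begin{example}\label{ex:L}
Let $\Omega_t=(0,1)^2\setminus(0,t]^2$ with $t>0$ sufficiently small, let $a\in[1/4,3/4]^2$, and use balanced lattice nodes. For small $h$, every minimizer of $\nu_h(\lambda)$ over $[0,3\pi^2]$ is an interior point of this interval, and its distance from $\sigma$ is bounded below independently of $h$.
\end{example}

\begin{proof}
Let $\phi=\sin(\pi x_1)\sin(\pi x_2)$. Let $\eta\in C_c^\infty(\R^2)$ equal $1$ near $[0,1]^2$, and put $v_t=(1-\eta(x/t))\phi\in V$. Since $\phi$ vanishes to second order at the origin, $\norm{v_t-\phi}_{H^2(\Omega_t)}\le Ct$. Thus $E(2\pi^2)\le Ct^2$ and $\lambda_1(\Omega_t)\le2\pi^2+o(1)$ as $t\to0$. Domain monotonicity gives $\lambda_2(\Omega_t)\ge5\pi^2$.

At $\lambda=3\pi^2$, the spectral theorem therefore gives $\norm{v}\le C\norm{Lv}$ for $v\in V$. Interior regularity gives $|v(a)|\le C(\norm{v}+\norm{Lv})$. Both constants are independent of $t$, so $E(3\pi^2)\ge c$. For small $t$, the minimum of $E$ over $[0,3\pi^2]$ is thus not attained at $3\pi^2$. By Theorem \ref{thm:eigfail}(c), it is not attained in $[0,\lambda_1]$. The minimizers of $E$ form a compact subset of $(\lambda_1,3\pi^2)$, which contains no eigenvalue. By Theorem \ref{thm:eigfail}(b), the minimizers of $\nu_h$ accumulate only in this subset.
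\end{proof}

\subsection{Correct Eigenvalues on Every Lipschitz Domain}

After the boundary nodes are thinned, the scaled norm measures the distance to the spectrum.

\begin{theorem}\label{thm:eigcure}
Let $\Omega$ be any bounded Lipschitz domain, and let $\ell=h^{(m-2)/(m-1)}$. Then, for all $\lambda\in I$,
\[
c\dist(\lambda,\sigma)-C\ell^{1/2}\le\nu_h(\lambda)\le C\big(\dist(\lambda,\sigma)+\ell^{1/2}\big).
\]
In particular, if a closed interval contains exactly one point of $\sigma$, every minimizer of $\nu_h$ over that interval is within $C\ell^{1/2}$ of this eigenvalue.
\end{theorem}

\begin{proof}
Let $\lambda_k$ be an eigenvalue nearest to $\lambda$. Only finitely many such eigenvalues occur for $\lambda\in I$. Let $\phi$ be an eigenfunction with $\phi(a)=1$, and apply Lemma \ref{lem:exact} to $\phi$ with the operator $\Delta+\lambda_k$ and $f=0$. Since $h^{m-2}=\ell^{m-1}$, the resulting function $v$ satisfies $h^{m-2}\norm{v}_\cH\le C\ell^{1/2}$. Interior regularity for $v-\phi$ gives $v(a)\to1$, and \eqref{eq:PP} with $t=2$ gives $|v|_h\le C$. The function
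\[
\big(v-(\lambda-\lambda_k)\,b(v|_X)\big)/v(a)
\]
is feasible for \eqref{eq:opteig}. This proves the upper bound.

For the lower bound, put $v=u_{h,\lambda}$ and $\nu=\nu_h(\lambda)=\ell^{m-1}\norm{v}_\cH$. By \eqref{eq:res}, \eqref{eq:stab}, and interior regularity,
\[
\norm{Lv}\le C\nu,\qquad\norm{v}_{H^1(\Omega)}\le C(\norm{v}+\nu),\qquad1=v(a)\le C(\norm{v}+\nu).
\]
The distance $\dist(\lambda,\sigma)$ is bounded on $I$, so we may assume that $\nu$ is smaller than a fixed constant. Then $\norm{v}\ge c$ and $\nu\le\norm{v}$.

Let $v_1$ be the harmonic function with the same trace as $v$. Dahlberg's estimate for the Dirichlet problem on Lipschitz domains gives $\norm{v_1}\le C\norm{v}_{L^2(\Gamma)}$; see \cite{Kenig}. By \eqref{eq:trace}, $\norm{v_1}\le C\ell^{1/2}\norm{v}$. So $v_0=v-v_1\in H^1_0(\Omega)$ satisfies $\norm{v_0}\ge\norm{v}/2$, and the spectral theorem gives
\[
\dist(\lambda,\sigma)\norm{v_0}\le\norm{Lv_0}=\norm{Lv-\lambda v_1}\le C\big(\nu+\ell^{1/2}\norm{v}\big).
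\]
Dividing by $\norm{v_0}$ proves the lower bound. For the last assertion, compare the value of $\nu_h$ at a minimizer with its value at the eigenvalue.
\end{proof}

\section{Conclusions}\label{sec:end}

We gave necessary and sufficient conditions for the convergence of symmetric kernel collocation when the solution is only a weak one. On every Lipschitz domain, convergence is equivalent to $\norm{u_h}_\cH=o(h^{2-m})$. With balanced nodes on a polytope, it is equivalent to $u\in H^2(\Omega)$, so the method gives wrong solutions and wrong eigenvalues at re-entrant corners. Thinning the boundary nodes restores convergence for both problems on every Lipschitz domain, and we found the exact threshold for the Poisson problem on polygons.

The analysis covers Dirichlet conditions, kernels of finite smoothness, and quasi-uniform nodes. It does not cover infinitely smooth kernels, including the Fourier spaces used for the experiments in \cite{VR}. Nor does it cover graded nodes, or Neumann and Steklov conditions. We do not claim that the rates in Theorems \ref{thm:lip} and \ref{thm:eigcure} are optimal. It would be useful to know whether kernels whose scale varies with position can combine convergence at corners with high order.

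\begin{thebibliography}{99}

\bibitem{ALT} R. Arcang\'eli, M. C. L\'opez de Silanes, and J. J. Torrens, An extension of a bound for functions in Sobolev spaces, with applications to $(m,s)$-spline interpolation and smoothing, \emph{Numer. Math.} 107 (2007), 181--211.

\bibitem{BEH} M. Bacchetta, T. Ehring, and B. Haasdonk, On symmetric kernel collocation for nonlinear PDEs, arXiv:2607.06276 (2026).

\bibitem{Baptista} R. Baptista, E. Calvello, M. Darcy, H. Owhadi, A. M. Stuart, and X. Yang, Solving roughly forced nonlinear PDEs via misspecified kernel methods and neural networks, preprint (2025).

\bibitem{BCHOS} P. Batlle, Y. Chen, B. Hosseini, H. Owhadi, and A. M. Stuart, Error analysis of kernel/GP methods for nonlinear and parametric PDEs, arXiv:2305.04962 (2023).

\bibitem{BG} P. B. Bochev and M. D. Gunzburger, \emph{Least-Squares Finite Element Methods}, Springer, 2009.

\bibitem{PIKS} J. Bona-Pellissier, G. Meanti, M. Santacesaria, and L. Rosasco, PIKS: Universal physics-informed kernel methods, arXiv:2607.27062 (2026).

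\bibitem{CGM} S. Chandrasekaran, C. H. Gorman, and H. N. Mhaskar, Minimum Sobolev norm interpolation of scattered derivative data, \emph{J. Comput. Phys.} 365 (2018), 149--172.

\bibitem{CHOS} Y. Chen, B. Hosseini, H. Owhadi, and A. M. Stuart, Solving and learning nonlinear PDEs with Gaussian processes, \emph{J. Comput. Phys.} 447 (2021), 110668.

\bibitem{CM} D. Cioranescu and F. Murat, A strange term coming from nowhere, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 45--93.

\bibitem{CD} M. Costabel and M. Dauge, Weighted regularization of Maxwell equations in polyhedral domains, \emph{Numer. Math.} 93 (2002), 239--277.

\bibitem{FS} C. Franke and R. Schaback, Convergence order estimates of meshless collocation methods using radial basis functions, \emph{Adv. Comput. Math.} 8 (1998), 381--399.

\bibitem{Gamelin} T. W. Gamelin, \emph{Uniform Algebras}, Prentice-Hall, 1969.

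\bibitem{Grisvard} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{Kenig} C. E. Kenig, \emph{Harmonic Analysis Techniques for Second Order Elliptic Boundary Value Problems}, CBMS Regional Conference Series 83, American Mathematical Society, 1994.

\bibitem{NWW05} F. J. Narcowich, J. D. Ward, and H. Wendland, Sobolev bounds on functions with scattered zeros, with applications to radial basis function surface fitting, \emph{Math. Comp.} 74 (2005), 743--763.

\bibitem{NWW06} F. J. Narcowich, J. D. Ward, and H. Wendland, Sobolev error estimates and a Bernstein inequality for scattered data interpolation via radial basis functions, \emph{Constr. Approx.} 24 (2006), 175--186.

\bibitem{PD} R. B. Platte and T. A. Driscoll, Computing eigenmodes of elliptic operators using radial basis functions, \emph{Comput. Math. Appl.} 48 (2004), 561--576.

\bibitem{Savare} G. Savar\'e, Regularity results for elliptic equations in Lipschitz domains, \emph{J. Funct. Anal.} 152 (1998), 176--201.

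\bibitem{SW} D. Schr\"ader and H. Wendland, An extended error analysis for a meshfree discretization method of Darcy's problem, \emph{SIAM J. Numer. Anal.} 50 (2012), 838--857.

\bibitem{VR} D. R. Venn and S. J. Ruuth, A meshfree method for eigenvalues of differential operators on surfaces, including Steklov problems, arXiv:2410.04336 (2024).

\bibitem{Wendland} H. Wendland, \emph{Scattered Data Approximation}, Cambridge University Press, 2005.

\bibitem{WWSH} T. Wenzel, D. Winkle, G. Santin, and B. Haasdonk, Adaptive meshfree approximation for linear elliptic partial differential equations with PDE-greedy kernel methods, arXiv:2207.13971 (2022).

\end{thebibliography}

\end{document}
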